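\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The Face-to-Face Tetrahedral Tiles of Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all tetrahedra that tile Euclidean space face-to-face, mirror images allowed. They form two one-parameter families together with three further shapes, as conjectured by Bongiovanni \emph{et al.} It follows, without a computer, that Sommerville's No.~1 has least area, even among tetrahedra that tile only vertex-to-vertex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
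\tableofcontents

\section{Introduction}

Bongiovanni, Diaz, Kakkar and Sothanaphan \cite{BDKS} proved that the Sommerville No.~1 has less surface area than any other unit-volume tetrahedron that tiles $\R^3$ face-to-face, mirror images allowed. They had no list of the competitors, and their proof treats 2074 cases with the help of a computer. They conjectured that the tiles known to Sommerville and Goldberg are the only ones \cite[Conj.~11.2]{BDKS}.

We prove that conjecture. The tetrahedra named below are described in Section~\ref{sec:prev}.

\begin{theorem}[Thm.~\ref{thm:class}]
A tetrahedron tiles $\R^3$ face-to-face if and only if it is similar to a member of Goldberg's first or second family, to the Sommerville No.~2 or No.~4, or to the member $G_3(45^\circ)$ of Goldberg's third family.
\end{theorem}

With the list in hand, the least-area theorem becomes a short calculation, and it can be strengthened in two ways. Call a tiling \emph{vertex-to-vertex} if a vertex of one tile is a vertex of every tile that contains it. Faces in such a tiling are not required to match.

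\begin{theorem}[Thm.~\ref{thm:area}]
Among unit-volume tetrahedra that tile vertex-to-vertex, the Sommerville No.~1 is the unique one of least area, $2^{11/6}3^{2/3}\approx7.413$. A unit-volume face-to-face tile outside Goldberg's first family has area at least $3^{2/3}(1+2\sqrt2)\approx7.963$, with equality only for the Sommerville No.~2.
\end{theorem}

We do not settle the least-area problem for arbitrary tilings, in which a vertex may lie in the interior of an edge or face of another tile.

The proof rests on two facts about the tiles that surround an edge. The first is a parity rule, which is a form of the edge-length graph argument of \cite{BDKS}. The second is that all six edges of the tile occur equally often in the tiling (Lemma~\ref{lem:freq}). Together they force an obtuse dihedral angle, in nearly all cases, to be supplementary to an adjacent one. Two tiles then merge into a larger and more symmetric tetrahedral tile. No bound on the area is needed, and no computer is used.

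\subsection*{Outline of paper}
Section~\ref{sec:tet} fixes notation, and Section~\ref{sec:prev} describes the known tiles and the results we quote. Section~\ref{sec:rings} proves the two facts above and sorts the edges of an asymmetric tile into classes of six possible shapes. Sections~\ref{sec:pairs}--\ref{sec:stars} treat these shapes in turn. Section~\ref{sec:class} assembles the classification, and Section~\ref{sec:best} deduces the results on area.

\section{Tetrahedra and Tilings}\label{sec:tet}

Section~\ref{sec:tet} collects the elementary geometry used later.

Let $T=V_1V_2V_3V_4$ be a tetrahedron. We write $ij$ for the edge $V_iV_j$, $d_{ij}$ for its length and $\theta_{ij}$ for its dihedral angle. We write $ijk$ for a face and $\angle ijk$ for its angle at $V_j$. Angles are measured in degrees, and from now on we omit the degree sign. A \emph{Coxeter angle} is an angle $180/n$ with $n\ge2$ an integer.

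Tiles are congruent copies of $T$, possibly reflected. A tiling is \emph{face-to-face} if each face of each tile is a face of another tile. Walking from tile to tile around an edge or a vertex shows that two tiles then meet, if at all, in a common vertex, edge or face. Until Section~\ref{sec:best}, all tilings are face-to-face.

The dihedral angles at $V_i$ are the angles of a spherical triangle, in which the side opposite $\theta_{il}$ is $\angle jik$. So standard spherical trigonometry gives the following.

\begin{lemma}\label{lem:sph}
At each vertex $V_i$, the three dihedral angles have sum greater than $180$, and
\begin{equation}\label{eq:cos}
\cos\theta_{il}=\sin\theta_{ij}\sin\theta_{ik}\cos\angle jik-\cos\theta_{ij}\cos\theta_{ik}.
\end{equation}
Their sines are proportional to the sines of the opposite face angles, and the larger of two dihedral angles is opposite the larger face angle. Two dihedral angles are supplementary if and only if the opposite face angles are.
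\end{lemma}

Call $T$ \emph{chiral} if it has no orientation-reversing symmetry, and \emph{asymmetric} if it has no nontrivial symmetry at all. A tetrahedron with four equal edges forming a cycle has a mirror symmetry.

\begin{lemma}\label{lem:chiral}
Let $T$ be chiral.
\begin{enumerate}
\item Adjacent edges of equal length have different dihedral angles.
\item Every nontrivial symmetry is a half-turn exchanging the vertices in two pairs.
\item If two faces are congruent, a half-turn symmetry exchanges them.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d_{12}=d_{23}$ and $\theta_{12}=\theta_{23}$, then $\angle124=\angle324$. Hence $d_{14}=d_{34}$, and $T$ has a mirror symmetry. This proves (1). A tetrahedron with a symmetry of order three also has a mirror symmetry, which proves (2). If the faces $123$ and $124$ are congruent, then $(d_{13},d_{23})$ equals $(d_{14},d_{24})$ or $(d_{24},d_{14})$. The first gives a mirror symmetry and the second a half-turn.
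\end{proof}

\begin{lemma}\label{lem:double}
Suppose $d_{12}=d_{23}$ and $\theta_{12}+\theta_{23}=180$. Let $T'$ be the image of $T$ under the half-turn about the axis of the isosceles face $123$, and let $V_4'$ be the image of $V_4$. Then $T\cup T'$ is the tetrahedron $V_1V_3V_4V_4'$, and $V_2$ is the midpoint of $V_4V_4'$.
\end{lemma}

\begin{proof}
Along each of $V_1V_2$ and $V_2V_3$, the dihedral angles of $T$ and $T'$ sum to $180$. So $V_4'$ lies in the planes of both $124$ and $234$, hence on the line $V_2V_4$.
\end{proof}

We call $T\cup T'$ the \emph{double} of $T$. The same construction appears in \cite[Sect.~10]{BDKS}.

\section{Previous Literature}\label{sec:prev}

Section~\ref{sec:prev} describes the known tiles and states the three results we quote. For the history, see Senechal \cite{Se}.

\subsection*{Hill and Goldberg}
For $30<\alpha<90$, let $G_1(\alpha)$ be the tetrahedron with
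\[
d_{14}=d_{12}=d_{23}=\sin\alpha,\qquad d_{13}=d_{24}=1,\qquad d_{34}=\sqrt3\cos\alpha .
\]
Its dihedral angles are $\theta_{14}=\theta_{23}=\alpha$, $\theta_{12}=180-2\alpha$, $\theta_{13}=\theta_{24}=90$ and $\theta_{34}=60$. Up to similarity, these are the tetrahedra in which the vectors $V_1-V_4$, $V_2-V_1$, $V_3-V_2$ have equal lengths and equal pairwise inner products. They were found by Hill \cite{Hi} and form Goldberg's first family \cite{Gol}.

The half-turn $(12)(34)$ is a symmetry of $G_1(\alpha)$, so there are two ways to cut it into congruent halves. Cutting through the edge $12$ and the midpoint of $34$ gives $G_2(\alpha)$. Cutting through $34$ and the midpoint of $12$ gives $G_3(\alpha)$. These are Goldberg's second and third families.

\begin{prop}[{\cite{Gol}, \cite[Prop.~3.2]{BDKS}}]\label{prop:G12}
Every $G_1(\alpha)$ and every $G_2(\alpha)$ tiles face-to-face.
\end{prop}

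\subsection*{Sommerville and Edmonds}
The Sommerville No.~1 is $G_1(60)$. After scaling, it has two opposite edges of length $2$ and four edges of length $\sqrt3$. Cutting it through a long edge and the midpoint of the other gives the No.~2. Cutting it in this way through a short edge gives $G_2(60)\cong G_3(60)$. The No.~3 is $G_2(45)$. The No.~4 is the cone from the center of the No.~1 over a face, and the mirror plane of the No.~4 cuts it into two copies of $G_3(45)$. Of the Nos.~1--4, only the No.~1 has a half-turn symmetry.

\begin{theorem}[Sommerville \cite{So1,So2}, Edmonds \cite{Ed}]\label{thm:SE}
The tetrahedra that tile face-to-face using only orientation-preserving copies are the Sommerville Nos.~1--4.
\end{theorem}

In particular, these are the only face-to-face tiles that are not chiral.

\subsection*{Coxeter}
\begin{theorem}[{\cite{Co}}]\label{thm:cox}
The Euclidean tetrahedra whose dihedral angles are all Coxeter angles are the Sommerville No.~1, the Sommerville No.~2 and $G_1(45)$.
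\end{theorem}

\subsection*{Recent work}
Gallagher \emph{et al.} \cite{Gal} found the least-area tile in the setting of Theorem~\ref{thm:SE}. Bongiovanni \emph{et al.} \cite{BDKS} divided tetrahedra into 25 types by their edge lengths and determined the face-to-face tiles of fifteen types. Kedlaya, Kolpakov, Poonen and Rubinstein \cite{KKPR} classified the tetrahedra with rational dihedral angles, and Chentouf and Sun \cite{CS} showed that many of those do not tile. We do not use these results.

\section{Rings}\label{sec:rings}

Section~\ref{sec:rings} proves the two constraints on which the classification rests.

Fix a tiling by $T$, and label the vertices of each tile by a congruence with $T$.

\begin{definition}
A \emph{ring} is the cyclic sequence of tiles around an edge of the tiling. Its \emph{walls} are the faces between consecutive tiles. Its \emph{type} is the vector $m=(m_{ij})$, where $m_{ij}$ is the number of its tiles in which the common edge is labeled $ij$. We say that the ring \emph{contains} $ij$ if $m_{ij}>0$.
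\end{definition}

Every ring satisfies $\sum m_{ij}\theta_{ij}=360$, so there are finitely many types. The next lemma is a simple case of an averaging argument that goes back to Debrunner \cite{De}. A version weighted by length is in \cite[Sect.~2.3]{CS}.

\begin{lemma}\label{lem:freq}
There are rational weights $\lambda_m\ge0$, one for each type that occurs, such that $\sum_m\lambda_mm_{ij}=1$ for every edge $ij$.
\end{lemma}

\begin{proof}
Let $N$ tiles meet a ball of radius $\rho$, and let $n_m$ rings of type $m$ include one of these tiles. Then $N$ has order $\rho^3$, and $\sum_m n_mm_{ij}=N+O(\rho^2)$. So $(1,\dots,1)$ lies in the cone spanned by the types, which is closed. Since the types are integer vectors, the weights can be taken rational.
\end{proof}

Fix such weights, and call a type \emph{frequent} if $\lambda_m>0$. Every edge is contained in some frequent type. We use Lemma~\ref{lem:freq} in two ways.
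\begin{itemize}
\item[(F1)] If $\sum c_{ij}m_{ij}\ge0$ for all rings, then $\sum c_{ij}\ge0$. If moreover $\sum c_{ij}=0$, then equality holds for every frequent type.
\item[(F2)] Suppose a set $E$ of edges shares no ring with the other edges. Then the dihedral angles of $E$ sum to $360\sum\lambda_m$, where $m$ runs over the types supported on $E$. So their sum is rational. If $E$ has three edges and each of its frequent types has at least six tiles, their sum is at most $180$.
\end{itemize}

Now suppose that $T$ is asymmetric. By Lemma~\ref{lem:chiral}, each wall has the same label in both of its tiles. Call two edges of $T$ \emph{linked} if they are adjacent and have equal length. Linking generates an equivalence relation, whose classes we call simply \emph{classes}. Consecutive tiles of a ring contribute the same edge or linked edges, so each ring lies within one class.

\begin{lemma}\label{lem:parity}
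Up to relabeling, each class of an asymmetric tile is one of the following, and its rings have the stated parities.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Class & Edges & Parities\\ \hline
single & $12$ & $m_{12}$ even\\
pair & $12,23$ & both even\\
path & $14,12,23$ & all even\\
triangle & $23,24,34$ & all even\\
star & $12,13,14$ & $m_{12}\equiv m_{13}\equiv m_{14}$\\
paw & $12,13,14,34$ & $m_{12}\equiv m_{13}\equiv m_{14}$, $m_{34}$ even\\ \hline
\end{tabular}
\end{center}
In particular, the dihedral angle of a single is a Coxeter angle.
\end{lemma}

\begin{proof}
A class is a connected graph on at most four vertices with no 4-cycle, and the table lists all such graphs. For each face $ijk$, the number $m_{ij}+m_{jk}+m_{ik}$ is twice the number of walls labeled $ijk$. Applying this to the four faces gives the parities.
\end{proof}

\section{Pairs}\label{sec:pairs}

In Section~\ref{sec:pairs}, $T$ is an asymmetric tile. For a pair $\{12,23\}$ we write $x=\theta_{12}$ and $y=\theta_{23}$, and by Lemma~\ref{lem:chiral} we may assume $x>y$. Each ring of the pair has $m_{12}=2i$ and $m_{23}=2j$, where $ix+jy=180$. The pair is \emph{obtuse} if $x>90$.

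\begin{lemma}\label{lem:obtusepair}
If the pair is obtuse, then $x+y=180$ and the double of $T$ tiles face-to-face.
\end{lemma}

\begin{proof}
A ring containing $12$ has $i=1$ and $j\ge1$. So $j\ge i$ for all rings, and (F1) gives $x+y=180$. Hence every ring containing $12$ consists of two $x$-tiles and two $y$-tiles.

A wall between an $x$-tile and a $y$-tile must be labeled $123$, and each tile has only one such wall. So the cyclic order is $x,x,y,y$. Consequently the neighbor of any tile across its face $123$ is the tile $T'$ of Lemma~\ref{lem:double}, and the tiles group into doubles.

A face of a double that is labeled $134$ meets a face labeled $134$ of another double. Each other face of a double is the union of two faces of tiles, separated by an edge labeled $12$ in one of them. The ring around that edge consists of two doubles, so this face is also a face of the second double.
\end{proof}

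\begin{lemma}\label{lem:acutepair}
Suppose $x\le90$ and $x+y>90$. If $x=90$, then $y$ is a Coxeter angle. If $x<90$, then $y\le45$, and either $x=60$ or $2x+y=180$. In the latter case $x>60$.
\end{lemma}

\begin{proof}
If $x=90$, a ring containing $23$ gives $jy=180$ or $jy=90$. Let $x<90$. By (F1), some ring has $i\ge j$. Its angles have mean greater than $45$ and are acute, so $i+j=3$. Thus $3x=180$ or $2x+y=180$, and in both cases $x+2y<180$. By (F1) again, some ring has $j\ge i$. It must have $i+j\ge4$, so $y\le45$.
\end{proof}

\begin{prop}\label{prop:pairs}
If every class of $T$ is a single or a pair, then some pair is obtuse.
\end{prop}

\begin{proof}
Suppose not. Then no dihedral angle is obtuse, so by Lemma~\ref{lem:sph} the angles of each pair sum to more than $90$. If every pair has a right angle, then all six angles are Coxeter angles. This is impossible, since the tetrahedra of Theorem~\ref{thm:cox} are not asymmetric.

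So some pair $\{12,23\}$ has $x<90$. Then $x\ge60$, $y\le45$ and $2x+y\le180$. Let $\varphi$ be the base angle of the isosceles face $123$. Since $\theta_{24}\le90$, formula \eqref{eq:cos} at $V_2$ gives $-\cos2\varphi\ge\cot x\cot y$. This can be rewritten as
\[
4\sin^2x\cos^2\varphi\le1-\frac{\sin(2x+y)}{\sin y}\le1 .
\]
Formula \eqref{eq:cos} at $V_1$ and $V_3$ now gives
\begin{align*}
\cos\theta_{14}&=\sin x\sin\theta_{13}\cos\varphi-\cos x\cos\theta_{13}\le\tfrac12,\\
\cos\theta_{34}&=\sin y\sin\theta_{13}\cos\varphi-\cos y\cos\theta_{13}<\tfrac12 .
\end{align*}
Since $\cos\theta_{34}\ge0$, we also have $\cot\theta_{13}\le\tan y\cos\varphi\le1/\sqrt3$. Equality would require $x=60$, $y=45$ and $2x+y=180$, so $\theta_{13}>60$. Finally, $\theta_{24}>180-x-y\ge60$.

Thus the four angles outside the pair are all at least $60$. By Lemma~\ref{lem:acutepair}, any other pair has a right angle, so all four are Coxeter angles. Hence $\theta_{13}=\theta_{34}=90$. But then $\cos\varphi=0$, which is impossible for a base angle.
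\end{proof}

\section{Paths}\label{sec:paths}

Section~\ref{sec:paths} treats tetrahedra with $d_{14}=d_{12}=d_{23}=1$ and then determines the chiral tiles that have a symmetry. We write
\[
u=\theta_{14},\quad x=\theta_{12},\quad y=\theta_{23},\qquad w=\theta_{13},\quad t=\theta_{24},\quad r=\theta_{34}.
\]
Reversing the path exchanges $u$ with $y$ and $w$ with $t$.

Consider the unit vectors $a=V_1-V_4$, $b=V_2-V_1$ and $c=V_3-V_2$. Put $A=b\cdot c$, $B=a\cdot c$, $C=a\cdot b$ and $\Delta=|\det(a,b,c)|$. Projecting along each edge gives
\begin{equation}\label{eq:cot}
\begin{aligned}
U&:=\Delta\cot u=1+A-C^2-BC,\\
X&:=\Delta\cot x=AC-B,\\
Y&:=\Delta\cot y=1+C-A^2-AB .
\end{aligned}
\end{equation}
It also shows that $\cos w$ has the sign of $B-C$ and $\cos t$ has the sign of $B-A$. If $A=B=C$, then $T$ is in Goldberg's first family.

\begin{lemma}\label{lem:path}
Suppose $w,t\le90$ and $T$ is not in Goldberg's first family. Then $u+x+y>180$. If also $u,y\le90$, then $r>60$.
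\end{lemma}

\begin{proof}
We have $B\ge A$ and $B\ge C$, not both with equality. The sign of $\sin(u+x+y)$ is that of
\[
UX+XY+UY-\Delta^2=(U+X)(Y+X)-(X^2+\Delta^2).
\]
Here $U+X=(1+C)(1-B+A-C)$, $Y+X=(1+A)(1-B-A+C)$ and $X^2+\Delta^2=(1-A^2)(1-C^2)$. So the expression equals
\[
(1+A)(1+C)\bigl[(1-B)^2-(A-C)^2-(1-A)(1-C)\bigr]<0,
\]
and $u+x+y>180$.

Suppose $u,y\le90$ and $r\le60$. Put $s=a+b+c=V_3-V_4$. By \eqref{eq:cos} at $V_4$, we have $\angle243\le90$, with equality only if $t=90$. So $(a+b)\cdot s\ge0$, with equality only if $A=B$. Since $(a-b)\cdot s=B-A$, it follows that $|a\cdot s|\ge|b\cdot s|$, with equality only if $A=B$. Likewise $|c\cdot s|\ge|b\cdot s|$, with equality only if $B=C$.

Project $T$ along $s$. The image is a triangle whose sides are the projections of $a,b,c$, with the angle $r$ opposite the projection of $b$. We have just shown that this side is longest and that the triangle is not equilateral. So $r>60$, a contradiction.
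\end{proof}

\begin{prop}\label{prop:path}
Let $T$ be a chiral tile with $d_{14}=d_{12}=d_{23}=1$. Suppose that either
\begin{itemize}
\item[(a)] $T$ is asymmetric, $\{14,12,23\}$ is a class, and no pair is obtuse; or
\item[(b)] the half-turn $(12)(34)$ is a symmetry of $T$, and the faces $134$ and $234$ are scalene.
\end{itemize}
Then $T$ is in Goldberg's first family. In particular, (a) cannot occur.
\end{prop}

\begin{proof}
We first record what is known about rings. In case (a), $m_{14},m_{12},m_{23}$ are even. The edges $13,34,24$ are not all equal, so they form three singles, or a single and a pair containing $34$.

In case (b), $u=y$ and $w=t$. By Lemma~\ref{lem:chiral}, tiles that share a scalene wall are mirror images of each other. So rings around $34$ have an even number of tiles. The same holds for rings around $13$ and $24$, whose walls are alternately scalene and isosceles. Hence $w,t,r$ are Coxeter angles. In a ring around an edge of length $1$, the tiles contributing $14$ or $23$ pair off across scalene walls, so $m_{14}+m_{23}$ is even. Each isosceles wall of such a ring has its apex at one end of the edge. The apex changes ends across a tile contributing $12$, but not across a pair of mirror images. So $m_{12}$ is even.

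In both cases $w,t,r\le90$. Assume that $T$ is not in the first family, so that $u+x+y>180$.

\smallskip\noindent\emph{Step 1: $u,y\le90$.}
By symmetry, suppose $y>90$. In case (b), every ring has $m_{12}\ge m_{14}+m_{23}$, contrary to (F1). In case (a), a ring containing $23$ has $m_{23}=2$. It must also contain $12$, the only edge linked to $23$. So $m_{12}\ge m_{23}$ for all rings, with equality for frequent types. The angle sum then determines $m_{14}$, so exactly one frequent type contains $23$. It has weight $1/2$, so its $m_{14}$ is $0$ or $2$. Since $u+x+y\ne180$, we get $x+y=180$. By Lemma~\ref{lem:sph}, $\angle124$ is obtuse. But it is a base angle of the isosceles face $124$.

Lemma~\ref{lem:path} now gives $60<r\le90$.

\smallskip\noindent\emph{Step 2: if $x>90$, then $x+y=180$ or $x+u=180$.}
Otherwise every ring containing $12$ has $m_{12}=2$ and $m_{14}+m_{23}\ge4$. By (F1), every frequent type of the path has six tiles. This contradicts (F2).

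\smallskip\noindent\emph{Step 3: $r\ne90$.}
Suppose $r=90$. Then $w$ and $t$ are Coxeter angles, by Lemma~\ref{lem:acutepair} if one of them is paired with $r$. The base angles $\angle132$ and $\angle142$ are acute, so \eqref{eq:cos} at $V_3$ and $V_4$ shows that $w,y,t,u$ are acute. If $x$ were acute too, every ring of the path would have at least six tiles, contrary to (F2).

Suppose $x=90$. Computing the base angle of $123$ at both $V_1$ and $V_3$ by \eqref{eq:cos} gives $\cos w=\cos u\tan y$. Symmetrically, $\cos t=\cos y\tan u$. Hence $\cos w\cos t=\sin y\sin u$. But $w+y>90$ and $t+u>90$ by Lemma~\ref{lem:sph}, so $\cos w<\sin y$ and $\cos t<\sin u$, a contradiction.

Suppose $x>90$, say $x+y=180$. Put $\psi=\angle124=\angle142$. Then $d_{24}=2\cos\psi$ and $\angle324=180-\psi$, so $\tan\angle243=\frac13\tan\psi$. The spherical triangle at $V_4$ is right-angled with hypotenuse $\psi$, so $\cos t=\tan\angle243/\tan\psi=1/3$. This is not the cosine of a Coxeter angle.

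\smallskip\noindent\emph{Step 4: conclusion.}
Now $60<r<90$, so we are in case (a) and $34$ belongs to a pair, say $\{13,34\}$. Then $t$ is a Coxeter angle. Since $y\le90$, we have $w+r>90$, and Lemma~\ref{lem:acutepair} gives $2r+w=180$ and $w<r$.

Suppose $x\le90$. By \eqref{eq:cos} at $V_3$, we have $\sin(w/2)=\cos r\le\sin w\cos\angle132$. So $\angle132<60$ and $\angle123>60$. By \eqref{eq:cos} at $V_2$, $\cos t<1/2$, so $t=90$. On the other hand, if $\varphi$ is the base angle of the face $134$, then
\[
\cos t=\sin r\sin u\cos\varphi-\cos r\cos u>\sin w\sin u\cos\varphi-\cos w\cos u=\cos x\ge0,
\]
a contradiction.

Suppose $x>90$. The face angles at $V_1$ opposite $x$ and $u$ are both base angles, so $x+u\ne180$. Hence $x+y=180$. With $\psi$ as in Step 3, the triangle inequality at $V_2$ gives $\angle123>180-2\psi$, so $\angle213<\psi$. The law of sines at $V_1$ and \eqref{eq:cos} at $V_4$ give
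\[
\sin w=\frac{\sin u\sin2\psi}{\sin\angle213}>2\sin u\cos\psi\ge2\cos r .
\]
This contradicts $\sin w=\sin2r$.
\end{proof}

We can now treat all chiral tiles with a symmetry. Apart from case (b) above, the next proposition reproves results of \cite{Ed} and \cite{BDKS}.

\begin{prop}\label{prop:halfturn}
A chiral tile that is not asymmetric is in Goldberg's first family.
\end{prop}

\begin{proof}
We may assume that $(12)(34)$ is a symmetry, so $d_{13}=d_{24}\ne d_{14}=d_{23}$. If all faces are scalene, neighboring tiles are mirror images. Then every ring consists of an even number of equal angles, and Theorem~\ref{thm:cox} applies.

Otherwise we may assume $d_{12}=d_{14}=1$. Chirality gives $d_{34}\ne1$. If $d_{34}\ne d_{13}$, then Proposition~\ref{prop:path}(b) applies. So let $d_{13}=d_{34}=d_{24}=L$. After relabeling and scaling, we may assume $L>1$. Then $u=y$ and $w=t$. Also $\angle234>\angle132$, so $w>r$. A ring around an edge of length $L$ has $i$ angles $w$ and $j$ angles $r$, where $\sum\lambda i=2$ and $\sum\lambda j=1$.

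If $w=90$, then $A=B=C$ and we are done.

Suppose $w<90$. We have $A=C$ and $L^2=2+2A=3+4A+2B$. So $A>-1/2$, and \eqref{eq:cot} gives $U=1+3A/2>0$. By Lemma~\ref{lem:path}, $60<r<w<90$. Hence $i+j=5$, and the angle sum determines $i$ and $j$. This forces $i=2j$, which is impossible.

Suppose $w>90$. The $w$-tiles pair off across walls with sides $1,1,L$, so $i$ is $0$ or $2$. Thus $2j\ge i$ for all rings, and (F1) gives $w+r/2=180$. Let $M$ be the midpoint of the edge $12$. The tetrahedron $V_1MV_3V_4$ has dihedral angles $w$ and $r/2$ at $V_3$, so the angles $MV_3V_4$ and $MV_3V_1$ are supplementary. But the first is acute because $MV_3=MV_4$, and the second is less than the base angle $\angle132$.
\end{proof}

\section{Triangles, Stars and Paws}\label{sec:stars}

Section~\ref{sec:stars} shows that the three remaining classes do not occur. Throughout, $T$ is an asymmetric tile.

\begin{prop}\label{prop:triangle}
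No class is a triangle.
\end{prop}

\begin{proof}
Suppose $\{23,24,34\}$ is a class. The other three edges have distinct lengths, so $\theta_{12},\theta_{13},\theta_{14}$ are Coxeter angles with sum greater than $180$. If $\theta_{12}=\theta_{13}=90$, then the edge $14$ is perpendicular to the face $123$, and $d_{12}=d_{13}$. So we may assume $\theta_{12}=90$, $\theta_{13}=60$ and $\theta_{14}\in\{60,45,36\}$. Put $\alpha=\theta_{34}$, $\beta=\theta_{24}$ and $\gamma=\theta_{23}$. By \eqref{eq:cos},
\begin{align*}
0&=\tfrac12\sin\beta\sin\gamma-\cos\beta\cos\gamma,\\
\tfrac12&=\tfrac12\sin\alpha\sin\gamma-\cos\alpha\cos\gamma,\\
\cos\theta_{14}&=\tfrac12\sin\alpha\sin\beta-\cos\alpha\cos\beta .
\end{align*}
By the first equation, $\beta$ and $\gamma$ are both acute or both obtuse. If both are obtuse, every ring has $m_{34}\ge m_{23}+m_{24}$, contrary to (F1). So both are acute, and the second equation shows that $\alpha$ is obtuse.

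Since $\beta+\gamma>90$, no ring contains all three edges. Suppose $\alpha$ is supplementary to neither $\beta$ nor $\gamma$. Then $m_{23}+m_{24}\ge2m_{34}$ for all rings, and (F1) gives $\alpha+2\beta=\alpha+2\gamma=180$. This contradicts Lemma~\ref{lem:chiral}. If $\alpha+\gamma=180$, the second equation gives $\gamma=90$. Hence $\alpha+\beta=180$.

The first two equations now give $\sin\beta\sin\gamma=1/2$ and $\cos\beta\cos\gamma=1/4$, so $\sin^2\beta=(19\pm\sqrt{105})/32$. Then $\cos\theta_{14}=1-\frac12\sin^2\beta$ is $0.543\ldots$ or $0.863\ldots$, and $\theta_{14}$ is not $60$, $45$ or $36$.
\end{proof}

For a star or a paw, let $d_{12}=d_{13}=d_{14}=1$, with $d_{34}=1$ for the paw. The base $234$ is scalene, and those of its edges that lie outside the class are singles. The vertex $V_1$ lies at some height $h$ over the circumcenter of the base. Let $R$ be the circumradius, so $R^2+h^2=1$, and let $\varphi_i$ be the angle of the base at $V_i$. For $\{i,j,k\}=\{2,3,4\}$,
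\begin{equation}\label{eq:base}
\cot\theta_{jk}=\frac Rh\cos\varphi_i,\qquad \sin^2\theta_{jk}=\frac{h^2}{1-d_{jk}^2/4}.
\end{equation}
In particular, $\theta_{23},\theta_{24},\theta_{34}$ are distinct. First we rule out rings of three tiles around the edges at $V_1$.

\begin{lemma}\label{lem:360}
For a star or a paw, $\theta_{12}+\theta_{13}+\theta_{14}\ne360$.
\end{lemma}

\begin{proof}
Put $v_i=V_i-V_1$, and let $\Omega$ be the solid angle at $V_1$. Euler's formula for the area of a spherical triangle says that
\[
|\det(v_2,v_3,v_4)|\cot(\Omega/2)=1+v_2\cdot v_3+v_2\cdot v_4+v_3\cdot v_4 .
\]
If the sum is $360$, both sides vanish. Then $\sum(1-d_{jk}^2/4)=1$, and $v_0=-v_2-v_3-v_4$ is a unit vector. The tetrahedron $v_0v_2v_3v_4$ has equal opposite edges, so its faces are congruent and equidistant from the origin. Its dihedral angles along the base are therefore $2\theta_{jk}$. Projecting onto the base gives $\sum\cos2\theta_{jk}=1$, that is,
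\begin{equation}\label{eq:sumsin}
\sin^2\theta_{23}+\sin^2\theta_{24}+\sin^2\theta_{34}=1 .
\end{equation}
For $n=3,\dots,13$, the values of $s_n=\sin^2(180/n)$ are, to three places,
\[
.750,\ .500,\ .345,\ .250,\ .188,\ .146,\ .117,\ .095,\ .079,\ .067,\ .057 .
\]

For a star, \eqref{eq:sumsin} reads $s_k+s_l+s_n=1$ with $k<l<n$. This forces $(k,l)=(3,7)$, $(3,8)$ or $(4,5)$. Then $s_n\approx.062$, $.104$ or $.155$, none of which occurs.

For a paw, $(1-d_{23}^2/4)+(1-d_{24}^2/4)=1/4$. So by \eqref{eq:base}, equation \eqref{eq:sumsin} reads
\[
s_k+s_l+\frac{s_ks_l}{3(s_k+s_l)}=1,\qquad k<l .
\]
The left side increases with $s_k$ and $s_l$. It exceeds $1$ if $k=2$, or if $k=3$ and $l\le6$. It is less than $0.99$ at $(k,l)=(3,7)$ and $(4,5)$, and hence in all other cases.
\end{proof}

\begin{prop}\label{prop:star}
No class is a star.
\end{prop}

\begin{proof}
We first show that no two angles of the star are supplementary. Suppose $\theta_{12}+\theta_{13}=180$. Put $q=\theta_{14}$, which is rational by (F2). The angles $w=\theta_{23}$, $p=\theta_{24}$ and $r=\theta_{34}$ are distinct Coxeter angles. The double $V_2V_3V_4V_4'$ has two faces of some area $P$ meeting at the angle $2w$, and two faces of some area $Q$ meeting at the angle $q$. Its other dihedral angles are $p,p,r,r$. Projecting onto its faces gives
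\[
P(1-\cos2w)=Q(\cos p+\cos r),\qquad Q(1-\cos q)=P(\cos p+\cos r).
\]
Hence $P\sin w=Q\sin(q/2)$ and
\begin{equation}\label{eq:star}
\cos p+\cos r=2\sin w\sin(q/2).
\end{equation}
In any tetrahedron, the length of an edge is proportional to the product of the two adjacent areas and the sine of its dihedral angle. The face $V_2V_4V_4'$ has a right angle at $V_2$, because $d_{12}=d_{14}$. So Pythagoras' theorem gives
\[
\sin^2p+\sin^2r=(Q/P)^2\sin^2q=4\sin^2w\cos^2(q/2).
\]
Adding the square of \eqref{eq:star} yields $\cos p\cos r=-\cos2w$. Since $2w<180$, it follows that $w$ is $60$ or $45$.

If $w=60$, then $\cos p\cos r=1/2$, which fails for distinct Coxeter angles other than $60$. If $w=45$, we may assume $r=90$, and \eqref{eq:star} becomes $2\cos q=1-\cos2p$. So $\cos2p$ is an algebraic integer with all its conjugates in $[-1,1]$, and it must be $0$ or $\pm1$. Then $p=w$ or $p=r$, a contradiction.

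Next, some angle of the star is obtuse. Say $\theta_{23}<\theta_{24}<\theta_{34}$. If $\theta_{34}=90$, then $\varphi_2=90$, and $\theta_{12}>90$ by \eqref{eq:cos}. Otherwise $\theta_{23}+\theta_{24}\le81$, and $\theta_{12}>99$.

The three angles of the star sum to more than $180$, so every ring has $m_{12}\le2$. By Lemma~\ref{lem:360} and the first part of the proof, a ring containing $12$ has $m_{13}+m_{14}\ge4$. So $m_{13}+m_{14}\ge2m_{12}$ for all rings. Equality is possible only for $(m_{12},m_{13},m_{14})=(2,4,0)$ and $(2,0,4)$. By (F1) both types occur, so $\theta_{13}=\theta_{14}$, contrary to Lemma~\ref{lem:chiral}.
\end{proof}

\begin{prop}\label{prop:paw}
No class is a paw.
\end{prop}

\begin{proof}
Assume $\theta_{23}<\theta_{24}$. The face $134$ is equilateral, so $2R\sin\varphi_2=1$ and $\sin\theta_{34}=2h/\sqrt3$. For a ring of the paw, put $k=m_{12}+m_{34}$ and $l=m_{13}+m_{14}$. Note that $l$ is even.

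\smallskip\noindent\emph{Case 1: $\varphi_2>90$.}
Then $\theta_{34}$ is obtuse, and so is $\theta_{12}$ by \eqref{eq:cos}. Hence $k\le3$. If $k=3$, then $m_{12}$ is odd, and the ring contains $12$, $13$, $14$ and two more obtuse angles, which is too much. If $k\le2$, then $l\ge2$. So $l\ge k$, with equality only if $k=l=2$.

\smallskip\noindent\emph{Case 2: $\varphi_2\le90$ and $\theta_{24}\le60$.}
Then $\theta_{23}\le45$. Since $\varphi_3<90$, we have $\cos\varphi_4<\sin\varphi_2=1/(2R)$. By \eqref{eq:base}, $1\le\cot\theta_{23}<1/(2h)$. So $h<1/2$, $R>\sqrt3/2$ and $\cot\theta_{34}>\sqrt2$. In particular $\theta_{34}<36$, so $\theta_{13}>99$. Also $\cos\varphi_4<1/\sqrt3<\cot\theta_{24}\cot\theta_{34}$, so $\theta_{14}>90$ by \eqref{eq:cos}. Hence $l$ is $0$ or $2$. If $l=2$, then $k\ge2$ by Lemma~\ref{lem:360}. So $k\ge l$, with equality only if $k=l=2$.

\smallskip
In Cases 1 and 2, (F1) shows that every frequent type of the paw has $k=l=2$. By parity, it then consists of two copies of $12$ or $34$ and two copies of $13$ or $14$. Since $\theta_{13}\ne\theta_{14}$, after exchanging the labels $3$ and $4$ if necessary we have
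\[
\theta_{12}+\theta_{14}=180,\qquad\theta_{34}+\theta_{13}=180 .
\]
By Lemma~\ref{lem:sph}, the first equation gives $\angle213=120$, so $d_{23}=\sqrt3$ and $\angle132=30$. The second then gives $\angle234=150$, so $d_{24}=\sqrt7>d_{12}+d_{14}$. This is impossible.

\smallskip\noindent\emph{Case 3: $\theta_{24}=90$.}
Then $\varphi_3=90$, and \eqref{eq:base} gives $\cot\theta_{23}=1/(2h)$. So $\sin\theta_{34}=\tan\theta_{23}/\sqrt3$. Since $\theta_{34}$ is acute, this forces $\theta_{23}\le45$. Put $\varepsilon=180-\theta_{13}$. By \eqref{eq:cos}, $\cos\varepsilon=\cos\theta_{23}\cos\theta_{34}$, and hence
\[
\sin\varepsilon=\frac2{\sqrt3}\sin\theta_{23}=2\sin\theta_{34}\cos\theta_{23}.
\]

If $\theta_{23}=45$, then $\sin\theta_{34}=\sin\varphi_2=1/\sqrt3$. Formula \eqref{eq:cos} gives $\theta_{12}=90-\theta_{34}$, $\theta_{13}=90+\theta_{34}$ and $\theta_{14}=2\theta_{34}$. The angles of the paw sum to $180+3\theta_{34}$. This is irrational, because $2\cos2\theta_{34}=2/3$ is not an algebraic integer. That contradicts (F2).

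If $\theta_{23}\le36$, then $\theta_{34}<\theta_{23}$, $\varepsilon<43$ and $\theta_{34}<\varepsilon<2\theta_{34}$. Also $\theta_{12},\theta_{14}>54$ by Lemma~\ref{lem:sph}. A ring with $m_{13}\ge2$ has $m_{13}=2$, and the remaining angle $2\varepsilon$ has no room for two copies of $12$ or $14$. Then $\varepsilon$ would be a multiple of $\theta_{34}$, which it is not. So $m_{13}\le1$. By Lemma~\ref{lem:360} and parity, $m_{12}+m_{14}+m_{34}\ge4m_{13}$ for all rings. This contradicts (F1).
\end{proof}

\section{The Classification}\label{sec:class}

Section~\ref{sec:class} combines the preceding results.

\begin{theorem}\label{thm:class}
Up to similarity, the tetrahedra that tile $\R^3$ face-to-face are exactly $G_1(\alpha)$ and $G_2(\alpha)$ for $30<\alpha<90$, the Sommerville Nos.~2 and 4, and $G_3(45)$.
\end{theorem}

\begin{proof}
All but the last tile by Proposition~\ref{prop:G12} and Theorem~\ref{thm:SE}. For $G_3(45)$, take the tiling generated by reflections in the faces of the No.~1. Cut each face along its axis of symmetry, and cone the pieces to the centers of the tiles.

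Conversely, let $T$ be a tile. If $T$ is not asymmetric, it is on the list by Theorem~\ref{thm:SE} and Proposition~\ref{prop:halfturn}. So let $T$ be asymmetric. By Propositions~\ref{prop:triangle}, \ref{prop:star} and \ref{prop:paw}, its classes are singles, pairs and paths. By Propositions~\ref{prop:pairs} and \ref{prop:path}, some pair is obtuse. By Lemma~\ref{lem:obtusepair}, the double of $T$ tiles. The double has a half-turn symmetry, so it is some $G_1(\alpha)$, by Theorem~\ref{thm:SE} and Proposition~\ref{prop:halfturn}. Unless $\alpha=60$, the only half-turn symmetry of $G_1(\alpha)$ is $(12)(34)$. Hence $T$ is $G_2(\alpha)$, $G_3(\alpha)$ or the No.~2.

It remains to consider an asymmetric tile $G_3(\alpha)=V_1MV_3V_4$, where $M$ is the midpoint of the edge $12$ of $G_1(\alpha)$. We may assume $\alpha\ne60$, since $G_3(60)\cong G_2(60)$. We have
\[
V_1M=\tfrac12\sin\alpha,\qquad MV_3=MV_4=\tfrac12\sqrt{2+\sin^2\alpha}.
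\]
The edge $V_1M$ is shorter than all adjacent edges, so its dihedral angle $180-2\alpha$ is a Coxeter angle $180/l$. This excludes $\sin^2\alpha=2/3$, which is the only case in which $V_1V_4$ is linked to another edge. So its dihedral angle $\alpha$ is a Coxeter angle $180/n$. Then $2/n+1/l=1$, and since $\alpha\ne60$ we get $\alpha=45$.
\end{proof}

Bongiovanni \emph{et al.} added to their conjecture that every tile has a right dihedral angle. This holds with one exception. The No.~4 has angles $30,30,45$ along its base and three obtuse angles at its apex, while every other tile on the list has a right angle.

\begin{cor}
No tetrahedron with all dihedral angles acute tiles face-to-face. The Sommerville No.~4 is the only face-to-face tile without a right dihedral angle.
\end{cor}

\section{The Best Tetrahedral Tile}\label{sec:best}

Section~\ref{sec:best} returns to surface area, and tilings are no longer assumed to be face-to-face. For a tetrahedron with area $S$ and volume $V$, put $I=S^3/V^2$. The Sommerville No.~1 has $I=288\sqrt2\approx407.3$. We first need two lemmas.

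\begin{lemma}\label{lem:acutefaces}
If $I\le288\sqrt2$, then every face is an acute triangle.
\end{lemma}

\begin{proof}
Take a face with area $F$, perimeter $P$ and angles $\varphi_i$, and let $h$ be the height over it. Let $\ell_i$ be its sides, and let $p_i$ be their signed distances from the foot of the altitude. By Minkowski's inequality,
\[
S-F=\sum\tfrac12\ell_i\sqrt{p_i^2+h^2}\ge\sqrt{F^2+P^2h^2/4}.
\]
Hence
\[
V^2=\frac{F^2h^2}9\le\frac{4FS}{9P^2}\,F(S-2F)\le\frac{FS^3}{18P^2},
\]
so $I\ge18P^2/F=72\sum\cot(\varphi_i/2)$. If some $\varphi_i\ge90$, convexity of the cotangent gives $I\ge72(3+2\sqrt2)>419$.
\end{proof}

The next proof uses the lifting to a paraboloid that is familiar from Delaunay triangulations \cite{ES}.

\begin{lemma}\label{lem:v2v}
A vertex-to-vertex tiling by tetrahedra with acute faces is face-to-face.
\end{lemma}

\begin{proof}
Fix a plane. Call a face lying in it \emph{upper} or \emph{lower}, according to the side on which its tile lies. The upper faces and the lower faces cover the same set. By the vertex condition, each family meets edge-to-edge, and the two families have the same vertices.

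Let $g$ be the function that is affine on each upper face and equals $|x|^2$ at the vertices. Define $g'$ in the same way from the lower faces. If two acute triangles share an edge, the third vertex of each lies outside the circumcircle of the other. This says that $g$ is strictly convex across every edge shared by two upper faces, and likewise for $g'$.

Suppose an upper face and a lower face overlap but do not coincide. Some corner $X$ of their intersection is not a common vertex, so an upper edge $e$ crosses a lower edge $e'$ at $X$. The edge $e'$ has no vertex in its interior, so it runs through a chain of upper faces and crosses their common edges transversally. Along $e'$, the function $g$ is convex but not affine, $g'$ is affine, and the two agree at the ends. Hence $g(X)<g'(X)$. The same argument along $e$ gives $g'(X)<g(X)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:area}
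Among unit-volume tetrahedra that tile vertex-to-vertex, the Sommerville No.~1 is the unique one of least area. Among unit-volume face-to-face tiles outside Goldberg's first family, the Sommerville No.~2 is the unique one of least area.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:acutefaces} and \ref{lem:v2v}, a vertex-to-vertex tile with $I\le288\sqrt2$ tiles face-to-face. So it suffices to compare the tiles of Theorem~\ref{thm:class}.

Put $c=\cos\alpha$, $s=\sin\alpha$ and $k=\sqrt{4s^2-1}$. The faces of $G_1(\alpha)$ have areas $k/4$, $k/4$, $kc/2$, $kc/2$, and its volume is $k^2c/12$. The cut that produces $G_2(\alpha)$ has area $ks/4$. Therefore
\[
I(G_1(\alpha))=\frac{18(1+2c)^3}{c^2k},\qquad I(G_2(\alpha))=\frac{9(1+2c+s)^3}{c^2k}.
\]
The logarithmic derivative of the first expression with respect to $c$ is
\[
\frac{6(2c-1)(c+1)}{c(1+2c)k^2},
\]
so its unique minimum is at $\alpha=60$, which is the No.~1.

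For the second expression, note that $3=k^2+4c^2$ and $3s^2=k^2+c^2$. The Cauchy--Schwarz inequality gives $1\ge(k+2c)/\sqrt6$ and $s\ge k/2+c/(2\sqrt3)$. So $1+2c+s>3.1c+0.9k$. By the inequality of arithmetic and geometric means,
\[
I(G_2(\alpha))>9\cdot\tfrac{27}4\cdot3.1^2\cdot0.9>525 .
\]

Finally, scale the No.~1 to have edges $2$ and $\sqrt3$. Its pieces have the following measurements.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Tile & $S$ & $V$ & $I$\\ \hline
No.~2 & $1+2\sqrt2$ & $1/3$ & $\approx505$\\
$G_3(45)$ & $(2+2\sqrt2+\sqrt6)/4$ & $1/12$ & $\approx867$\\
No.~4 & $(1+2\sqrt2+\sqrt6)/2$ & $1/6$ & $\approx1113$\\ \hline
\end{tabular}
\end{center}
Both assertions follow.
\end{proof}

\subsection*{Arbitrary tilings}
By Theorem~\ref{thm:area}, if another tetrahedron ties or beats the No.~1, then each of its tilings has a vertex in the interior of an edge or face of some tile. We have not been able to exclude this. In such a tiling, edges of different lengths can overlap along a line, and Lemma~\ref{lem:parity} fails. The following statement, which goes back to \cite{Gal}, therefore remains open.

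\begin{conj}
The Sommerville No.~1 has least area among all unit-volume tetrahedra that tile $\R^3$ in any manner.
\end{conj}

\end{document}
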